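\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\df}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Compact surfaces of prescribed genus and mean curvature]{Compact embedded surfaces of prescribed genus and constant mean curvature in $\Sp^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42}
\keywords{Constant mean curvature, embedded surfaces, product spaces, Berger spheres}

\begin{document}
\maketitle

\begin{abstract}
We construct a compact embedded surface of genus $g$ and constant mean curvature $H>0$ in $\Sp^2\times\R$ for all pairs $(g,H)$ outside a bounded set. Thus every large genus occurs for all $H$, and every genus occurs for all large $H$. The surfaces come, through the Daniel correspondence, from minimal multigraphs in the Berger spheres.
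\end{abstract}

\section{Introduction}

Which compact surfaces can be embedded with constant mean curvature in a given space is an old question. In Euclidean and hyperbolic space only the sphere can \cite{A}, whereas Lawson \cite{L} embedded every compact orientable surface minimally in the $3$-sphere. Torralbo \cite{T} carried Lawson's construction over to the Berger spheres. By the Daniel correspondence \cite{D} he then obtained complete surfaces of constant mean curvature $H$ (\emph{$H$-surfaces}) in $\Sp^2\times\R$. That last step preserves symmetries, but says nothing about compactness or embeddedness.

For every $H>0$, the space $\Sp^2\times\R$ contains an embedded rotational $H$-sphere and an embedded rotational $H$-torus \cite{P}. Manzano and Torralbo \cite[Theorem 1.2]{MT1} proved that it contains compact embedded $H$-surfaces of every genus when $0<H<\frac12$, and asked for an extension to all $H>0$. They later found non-rotational embedded tori with $H>\frac12$ \cite{MT2}. We know of no earlier example of genus $g\ge2$ proved to be embedded for $H\ge\frac12$. The obstacle is that \emph{for $H>\frac12$ the holes of the surface need not be convex, so embeddedness no longer follows from the boundary curvature estimate used in \cite{MT1}}.

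Our main result (Theorem~\ref{main}) answers the question up to a bounded set of cases:
\begin{quote}\itshape
There is a constant $C$ such that $\Sp^2\times\R$ contains a compact connected embedded $H$-surface of genus $g$ whenever $H>0$, $g\ge0$ and $\max\{g,H\}\ge C$.
\end{quote}
The constant is not explicit, and we do not settle the remaining pairs, which satisfy $2\le g<C$ and $\frac12\le H<C$. For $g\ge4$ our surfaces consist of two horizontal tubes, one over each hemisphere, joined by $g-1$ rungs along meridians.

Section~\ref{prelim} rewrites the Daniel correspondence as an equation for the height function on a surface of curvature one. Section~\ref{cone} solves it on any closed spherical cone surface. This replaces the Plateau problem and needs no convexity. Section~\ref{piece} introduces the fundamental piece. Sections~\ref{short} and~\ref{long} solve the period problem and prove embeddedness, for closely and widely spaced rungs respectively. Section~\ref{final} collects the results and gives non-orientable examples in $\R\mathrm P^2\times\R$.

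Several ingredients have earlier sources. Spherical metrics obtained by Hopf projection were used by Gro{\ss}e-Brauckmann, Kusner and Sullivan \cite{GKS} to classify triunduloids in $\R^3$. The equation we solve comes from Lee's duality \cite{Lee}, and our treatment of its singularities resembles that of \cite{GJM}. The comparison of height and angle functions goes back to \cite{AEG,M}, and the use of a Jacobi function to prove embeddedness follows an idea of \cite{MT2}. The shapes in Section~\ref{long} are suggested by Kapouleas' balanced graphs \cite{K}, although we use no gluing theorem.

\section{Preliminaries}\label{prelim}

Let $\Sp^2(\kappa)$ be the sphere of curvature $\kappa$, with $\Sp^2(0)=\R^2$. We work in $\Sp^2(\kappa)\times\R$ and normalize by a homothety so that
\[
4H^2+\kappa=1 .
\]
The corresponding mean curvature in $\Sp^2\times\R$ is $H/\sqrt\kappa$. It is at least $\frac12$ exactly when $\kappa\le\frac12$, and it tends to infinity as $\kappa\to0$.

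Consider an $H$-surface with metric $I$, height $t$, unit normal $N$ opposite to the mean curvature vector, shape operator $A$ and angle function $\nu=\langle N,\partial_t\rangle$. Then
\begin{equation}\label{structure}
|\nabla t|^2=1-\nu^2,\qquad \Delta t=-2H\nu,\qquad \nabla\nu=A\nabla t,\qquad L\nu=0,
\end{equation}
where $L=\Delta+|A|^2+\kappa(1-\nu^2)$ is the Jacobi operator.

By \cite[Theorem 5.2]{D}, simply connected $H$-surfaces correspond isometrically to minimal surfaces of the Berger sphere $\Sp^3_b(1,H)$. The correspondence preserves $\nu$ and rotates the tangent part of the vertical field by a right angle. Composing the minimal immersion with the Hopf fibration gives a map $\Pi$ into the unit sphere, which induces the metric
\[
h=\df t^2+\nu^2I .
\]
Where $\nu>0$, this metric has curvature one and area element $\nu\df A$. Writing $D$ for its gradient, \eqref{structure} gives $\nu=\sqrt{1-|Dt|^2}$ and
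\begin{equation}\label{eq}
\operatorname{div}_h\frac{Dt}{\sqrt{1-|Dt|^2}}=-2H .
\end{equation}

Conversely, let $t$ solve \eqref{eq} on a simply connected surface of curvature one; solutions are always understood to have $|Dt|<1$. Define $\nu$ as above and $I=\nu^{-2}(h-\df t^2)$, and let $*$ be the Hodge star of $I$. By \eqref{eq}, the form $*\df t$ has, up to sign, the same differential as the connection form of the Hopf fibration. So the developing map $\Pi$ has a lift to $\Sp^3_b(1,H)$ along which the connection form is $\pm*\df t$. This lift induces $I$, and it is minimal because $*\df t$ is coclosed. Its sister is an $H$-surface with height $t$ and angle function $\nu$.

Equation \eqref{eq} also says that the graph of $t$ is spacelike with constant mean curvature for the Lorentzian metric $h-\df t^2$. Hence, in a conformal parameter $z$ of $I$, the map $F=(\Pi,t)$ solves a system $\Delta F=\mathcal Q(F)(\nabla F,\nabla F)$ with smooth coefficients. Moreover,
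\begin{equation}\label{conformal}
I=\tfrac12\bigl(|\nabla\Pi|^2+|\nabla t|^2\bigr)|\!\df z|^2 .
\end{equation}
We use \emph{Heinz's estimates} \cite[Section 2.2]{DHT}, combined with linear theory, in the following form. Let $F$ be a solution with sufficiently small oscillation on a disc, or on a half-disc where it is continuous up to the diameter and constant on it. Then $F$ is smooth up to the diameter, and all its derivatives are uniformly bounded on the concentric disc or half-disc of half the radius.

Suppose that the surface meets the slice $t=0$ orthogonally along a boundary curve $\gamma$, with $t,\nu>0$ in the interior. Let $\eta$ be the inner conormal and $\omega=\partial_\eta\nu$, which is positive by Hopf's lemma. By \eqref{structure},
\begin{equation}\label{curv}
\text{the curvature of $\gamma$ in the slice, towards $N$, equals }\ \omega-2H .
\end{equation}
The map $\Pi$ is constant on $\gamma$. Since its Jacobian is $\nu$, the unit vector $\partial_\eta\Pi$ turns along $\gamma$ with speed $\omega$.

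\section{Surfaces determined by spherical cone metrics}\label{cone}

\begin{proposition}\label{exist}
Let $X$ be a closed oriented surface with a metric of curvature one with conical singularities. Let $S\subset X$ be a non-empty finite set containing the singularities, and let $0<H\le\frac12$. There is a unique continuous function $t$ on $X$ that vanishes on $S$ and solves \eqref{eq} on $X\setminus S$. On $X\setminus S$ it satisfies
\begin{equation}\label{bounds}
0<t\le d:=\operatorname{dist}(\cdot,S),\qquad \nu\ge Ht .
\end{equation}
The associated $H$-surface extends smoothly to a boundary circle over each point of $S$, along which it meets the slice $t=0$ orthogonally.
\end{proposition}

\begin{proof}
Uniqueness follows from the maximum principle.

We first solve \eqref{eq} on $X_\delta=\{d\ge\delta\}$, for small $\delta$, with zero boundary values. By the continuity method it suffices to bound $|Dt|$ away from $1$ for solutions with mean curvature $H'\in(0,H]$. Such solutions are positive inside. A shortest segment to $S$ meets $S$ only at its end, so $\Delta_hd\le1/d$ in the barrier sense. Define $\psi$ by $\psi(\delta)=0$ and $\psi'/\sqrt{1-\psi'^2}=C/d^2$. The left side of \eqref{eq} applied to $\psi(d)$ is at most $-C/d^3$, which is less than $-2H$ for large $C$. Hence $t\le\psi(d)$, and $|Dt|\le\psi'(\delta)<1$ on the boundary. Locally $\nu$ is the angle function of a surface in $\Sp^2(1-4H'^2)\times\R$, so it is $I$-superharmonic by \eqref{structure}. The gradient bound therefore holds everywhere.

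Let $t_\delta$ be the solution for $H'=H$. Since $|A|^2\ge2H^2$, the function $t_\delta-\nu_\delta/H$ is subharmonic, so $\nu_\delta\ge Ht_\delta$. Comparison with the radial solution on a small disc, with zero boundary values, bounds $t_\delta$ from below at any given distance from $S$. So the equation is uniformly elliptic on compact subsets of $X\setminus S$. A subsequence converges as $\delta\to0$ to a solution satisfying \eqref{bounds}.

Near a point of $S$, the function $t$ is positive, $I$-superharmonic and tends to zero. This is impossible on a conformal punctured disc, so the end is conformally an annulus. The locally defined map $F=(\Pi,t)$ is continuous up to the inner circle and constant on it, hence smooth up to it by Heinz's estimates. Hopf's lemma gives $\nabla t\ne0$ there. By \eqref{conformal}, $I$ extends as a smooth metric. The Jacobian $\nu$ of $\Pi$ extends smoothly and vanishes on the circle. The minimal lift and its sister therefore extend as claimed.
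\end{proof}

From now on $\kappa\le\frac12$. The lower bound for $t$ used in the proof, together with \eqref{bounds}, gives estimates for all derivatives of $t$ that depend only on a lower bound for the distance to $S$. We use this interior compactness without further comment.

\section{The fundamental piece}\label{piece}

\subsection{Choosing the polygon}
Let $\beta$ be a great circle of the unit sphere, parametrized by arc length. Let $q$ be a point at distance $b\in(0,\frac\pi2)$ from it, with nearest point $o=\beta(0)$. For $\sigma>0$, the segments from $q$ to $\beta(s)$, $0\le s\le\sigma$, sweep out an immersed triangle with vertices $o$, $q$ and $p=\beta(\sigma)$, right-angled at $o$. Its angle $P$ at $p$ and the length $c$ of the side $pq$ satisfy
\[
\cos c=\cos b\cos\sigma,\qquad \sin b=\sin P\sin c .
\]
We may attach a hemisphere along $pq$, which replaces that side by the complementary arc of its great circle. We do this $j\ge0$ times and call the result $\mathcal P$. Its sides are $B=op$, $E=oq$ and $C=pq$.

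Four copies of $\mathcal P$ around $o$ form a quadrilateral, whose double is a cone surface. Apply Proposition~\ref{exist} to it, with $S$ the set of copies of $p$ and $q$; we call these vertices \emph{marked}. By uniqueness, $t$ is even across the sides of $\mathcal P$. Let $M$ be the resulting $H$-surface over $\mathcal P$.

The surface $M$ is a right-angled pentagon with consecutive sides $E$, $\gamma_q$, $C$, $\gamma_p$, $B$. The arcs $\gamma_q$ and $\gamma_p$ lie in the slice $t=0$. The sides $B$, $E$, $C$ are fixed by reflections of the horizontal metric $I-\df t^2$. So they lie over great circles, and $M$ meets the corresponding vertical planes orthogonally (compare \cite[Section 6]{T}). On these three sides $h$ and $I$ have the same arc length $\df s$, and the horizontal arc length is $\nu\df s$. Integrating $\Delta t=-2H\nu$ gives
\begin{equation}\label{length}
|\gamma_p|+|\gamma_q|=2H\operatorname{Area}(\mathcal P).
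\end{equation}

\subsection{Generating the surface}
We represent points of $\Sp^2(\kappa)$ by unit vectors $x\in\R^3$, with longitude $\phi$ and latitude $\theta$. Place $o$ over $e_1$, with $B$ running north along the meridian $\phi=0$ and $E$ running east along the equator. Let $n=(n_1,n_2,n_3)$ be the pole of the great circle under $C$ that points out of $M$. We orient $\partial M$ so that the projection of $M$ lies to its left.

\begin{definition}
The piece $M$ is \emph{closed with angle} $\Lambda\in(0,\frac\pi2)$ if
\[
n=n_\Lambda:=(-\sin\Lambda,\cos\Lambda,0).
\]
It \emph{fits} if, in addition, $\partial M$ projects to a simple curve in the triangle $\{0\le\phi\le\Lambda,\ \theta\ge0\}$, and $\gamma_p,\gamma_q$ touch the boundary of this triangle only at their ends.
\end{definition}

The projection of $M$ is a local homeomorphism up to the boundary, since $\nu>0$ inside and $\omega>0$. If $M$ fits, attaching the exterior of the simple curve produces a covering of the sphere, so $M$ is a graph. For $\Lambda=\pi/k$, reflections in the three vertical planes extend $M$ to a positive graph over the sphere minus $k+2$ discs. Two of these surround the poles and $k$ are centred on the equator. Reflecting in the slice, we conclude:
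\begin{quote}\itshape
A piece that fits with angle $\pi/k$ generates a compact connected embedded $H$-surface of genus $k+1$.
\end{quote}

We shall need the balancing formula (compare \cite{KKS}). Let $Y$ be a Killing field of $\Sp^2(\kappa)$, and let $\Gamma\subset M$ be an arc with conormal $\eta$. Let $\eta_0$ and $\df s_0$ be the corresponding normal and the arc length of the projection of $\Gamma$. The \emph{flux} of $Y$ through $\Gamma$ is
\[
\int_\Gamma\langle Y,\eta\rangle\df s-2H\int_\Gamma t\,\langle Y,\eta_0\rangle\df s_0 .
\]
It vanishes on boundaries, by the divergence theorem, and on subarcs of $\gamma_p$ and $\gamma_q$. The flux of $Y=a\times x$ through $C$ is $\langle a,\mathbf F\rangle$, where
\[
\mathbf F=Z\times n,\qquad Z=\int_Cx\,(1-2Ht\nu)\df s .
\]
Taking $a=e_2$, the side $B$ contributes nothing. Hence
\begin{equation}\label{balance}
Z_1n_3-Z_3n_1=-\langle\mathbf F,e_2\rangle=\int_Ex_1(1-2Ht\nu)\df s=b\,(1+O(b)).
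\end{equation}

\subsection{Taking limits}
Limits of pieces are taken after recentring at any chosen points and unfolding across $B$, $E$ and $C$. If $b\to0$, the short segments from $q$ to the points $\beta(2\pi m)$, $m=0,1,\dots$, are called \emph{necks}.

\begin{lemma}\label{collar}
Suppose that the functions $t$ of a sequence of pieces converge away from the marked vertices. Suppose also that a neighbourhood of fixed radius of a marked vertex meets only the sides issuing from it, apart from passages of $B$ at the necks. Then the surfaces converge smoothly up to the corresponding arc $\gamma$, outside neighbourhoods of the necks whose projections shrink to points.
\end{lemma}

\begin{proof}
Let $U$ be the $\delta$-neighbourhood of the vertex, with $\delta$ fixed and small enough for Heinz's estimates. It is bounded by $\gamma$, by parts of the sides, and by circular arcs on which $t\ge\delta'>0$ uniformly. Let $v$ be the $I$-harmonic function equal to $0$ on $\gamma$ and to $1$ on the circular arcs, with zero normal derivative on the sides. Let $u$ be its conjugate. By the argument principle, $u+iv$ maps $U$ conformally onto a rectangle of height one minus vertical slits issuing from its top. There is one slit for each neck other than $E$.

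Since $t$ is superharmonic, $t\ge\delta'v$. This has three consequences:
\begin{itemize}
\item the coordinates converge in the interior to those of the limit;
\item the tips of the slits, and $o$ when $E$ is a neck, have height at most $b/\delta'\to0$;
\item $|\nabla t|\ge\delta'$ on $\gamma$ in these coordinates.
\end{itemize}
Away from the tips and from $o$ we reflect across the slits and the vertical sides, and Heinz's estimates bound all derivatives of $F$ on $\{v\le\frac12\}$. By \eqref{conformal}, the metrics converge smoothly and do not degenerate at $\gamma$. So the surfaces converge smoothly there.

A small neighbourhood of a neck is bounded by short cross-cuts, short parts of the sides, and an arc of $\gamma$. This arc is also short, as we see by integrating $\Delta t=-2H\nu$. The projection of the neighbourhood thus has small area and short boundary, hence small diameter.
\end{proof}

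In particular, by uniqueness, $M$ depends continuously on $(\sigma,b)$ in the smooth topology.

\section{Surfaces with closely spaced rungs}\label{short}

In this section $j=0$ and $\sigma<2\pi$. We use the parameters $P\in(0,3]$ and $c\in[\frac\pi2,\pi)$.

\subsection{The rotational model}
In polar coordinates $(r,\vartheta)$ about $p$, the triangle $\mathcal P$ contains the sector $\{r\le c,\ 0\le\vartheta\le P\}$. The radial solutions of \eqref{eq} satisfy
\[
\frac{t'}{\nu}\,\sin r=2H(\cos r-\cos r_0).
\]
For each $c\in(0,\pi]$ there is exactly one $r_0=r_0(c)\in(0,c)$ for which the solution $t_c$ vanishes at both $r=0$ and $r=c$, and $r_0(\pi)=\frac\pi2$. The maximum principle on the sector gives
\[
0\le t-t_c\le P\sin c .
\]
So if $P\sin c\to0$, the unfolded function $t-t_c$ tends smoothly to zero on compact subsets of $0<r<c$.

The horizontal metric of $t_c$ is $\df\rho^2+R^2\df\vartheta^2$, where $\df\rho=\nu\df r$ and
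\[
R^2=\sin^2r+4H^2(\cos r-\cos r_0)^2,\qquad R_\rho=\kappa\cos r+4H^2\cos r_0,\qquad R_{\rho\rho}=-\kappa R .
\]
Along $B$, the function $-\langle n,x\rangle/\sqrt\kappa$ measures the distance to the great circle under $C$, and it solves the same linear equation as $R$. It equals $P(R+o(1))$ at interior points in each of the following two regimes:
\begin{enumerate}
\item[(i)] $P\to0$, with $(\kappa,c)$ in a compact subset of $(0,\frac12]\times[\frac\pi2,\pi)$;
\item[(ii)] $\kappa\to0$ and $c\to\pi$, uniformly in $P$. Here the limit is the unit cylinder of $\R^3$, with $t=\nu=\sin r$ and $R=1$.
\end{enumerate}
The horizontal arc length along $B$ converges, so the approximation extends to $o$. Thus, in both regimes, $n$ is close to $e_2$ and
\begin{equation}\label{nasym}
n_1=-\sqrt\kappa\,P\,(R(c)+o(1)),\qquad n_3=P\,\bigl(\kappa\cos c+4H^2\cos r_0+o(1)\bigr).
\end{equation}
In particular, $M$ is closed exactly when $n_3=0$.

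For a closed piece put $w=\langle N,\partial_\phi\rangle$. It satisfies $Lw=0$, vanishes on $B\cup C$, and has zero normal derivative on $E\cup\gamma_q\cup\gamma_p$. Let $\psi$ be the angle from north, towards east, of the tangent to $\gamma_q$ or $\gamma_p$. By \eqref{curv},
\begin{equation}\label{azimuth}
\psi'=\omega-2H+\sqrt\kappa\,\tan\theta\,\sin\psi .
\end{equation}
On these two arcs $w$ has the sign of $\cos\psi$.

\begin{lemma}\label{thin}
In regime \textup{(i)}, if $P$ is small enough and $n_3=0$, then $M$ fits and $w\ge0$.
\end{lemma}

\begin{proof}
By \eqref{length}, $\gamma_p$ and $\gamma_q$ have length $O(P)$.

Consider $\Psi=t+Ht^2-\nu/(4H)$ on the region $\{r\ge c-\delta\}$. The angle function of $t_c$ is bounded below near $r=c$. So for a fixed small $\delta$ and all small $P$, we have $Ht\le\frac1{10}$ in the region and $\Psi<0$ on $r=c-\delta$. Also $\Psi=0$ on $\gamma_q$, and $\Psi$ is even across the sides. At a positive maximum we would have $\nu<0.44$, and then
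\[
\Delta\Psi\ge2H(1-\nu^2)-2H\nu(1+2Ht)>0,
\]
which is impossible. Hence $\Psi\le0$, and so $\omega\ge4H$ on $\gamma_q$.

By \eqref{azimuth}, $\psi$ increases along $\gamma_q$. It starts at $0$. Its total increase is the angle of $\mathcal P$ at $q$ up to $O(P)$, that is, $\frac\pi2+O(P)$. Since $\gamma_q$ ends orthogonally to a meridian, the final value is $\frac\pi2$. Thus $\phi$ and $\theta$ increase along $\gamma_q$, and $w\ge0$ there.

The arc $\gamma_p$ stays away from the pole, because $R$ is bounded below on $[0,c]$. Its total absolute curvature is $O(P)$ and it starts heading west, so $\phi$ decreases along it. It also stays away from $\gamma_q$. Therefore $M$ fits.

Finally, let $m(\rho)$ be the maximum of $w^-=\max\{-w,0\}$ on the arc $r=\rho$, and fix a small $\delta$. On $\{r\ge\delta\}$, comparison with the positive Jacobi function $\nu$ gives $m(2\delta)\le Cm(\delta)$. By Lemma~\ref{collar}, $\{r\le2\delta\}$ is a strip of bounded geometry and width $O(P)$. The function $w$ vanishes on its long sides and is even across $\gamma_p$. The maximum principle in narrow strips gives $w^-\le o(1)\,m(2\delta)$ on $\{r\le\delta\}$. So $m(\delta)=m(2\delta)=0$, and the same two comparisons give $w\ge0$ on $M$.
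\end{proof}

\subsection{Closing the periods}
We use the following standard fact. If a continuous function on a rectangle has opposite signs on two opposite sides, then its zero set contains a compact connected set joining the other two sides.

\begin{proposition}\label{bounded}
For every $\kappa_0>0$ there is $\Lambda_0>0$ such that, for all $\kappa\in[\kappa_0,\frac12]$ and $0<\Lambda\le\Lambda_0$, some piece fits with angle $\Lambda$.
\end{proposition}

\begin{proof}
The expression $\kappa\cos c+4H^2\cos r_0(c)$ is positive at $c=\frac\pi2$ and equals $-\kappa$ at $c=\pi$. So it is negative at some $c_1<\pi$, for all $\kappa\in[\kappa_0,\frac12]$. By \eqref{nasym} there is $P_0>0$ such that $n_3$ has opposite signs at $c=\frac\pi2$ and $c=c_1$ whenever $P\le P_0$.

For each $P_*\in(0,P_0)$ we obtain a connected set of closed pieces along which $P$ runs from $P_*$ to $P_0$. If $P_0$ is small, they all fit by Lemma~\ref{thin}. By \eqref{nasym}, their angles are uniformly comparable to $P$. Since $P_*$ is arbitrary, the statement follows.
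\end{proof}

\begin{proposition}\label{close}
If $\kappa$ is small enough, then for every $0<\Lambda\le2.9\sqrt\kappa$ some piece fits with angle $\Lambda$.
\end{proposition}

\begin{proof}
Let $\kappa\le\pi-c\le50\kappa$, so that we are in regime (ii). Along $C$ we have
\[
1-2Ht\nu\to\cos^2r,\qquad x_1\to1,\qquad x_3/\sqrt\kappa\to1+\cos r .
\]
Hence $Z_1\to\frac\pi2$ and $Z_3/\sqrt\kappa\to\frac\pi2$. Now \eqref{balance} and the first formula in \eqref{nasym} give
\[
Z_1n_3=(\pi-c)\sin P\,(1+o(1))-\tfrac\pi2\,\kappa P\,(1+o(1)).
\]
On $(0,3]$ we have $0.047P\le\sin P\le P$. So $n_3<0$ when $\pi-c=\kappa$, and $n_3>0$ when $\pi-c=50\kappa$.

Fix a small $\kappa$. For every small $P_*$ there is then a connected set $\mathcal K$ of closed pieces along which $P$ runs from $P_*$ to $3$. On $\mathcal K$,
\[
\lambda:=\Lambda/\sqrt\kappa=P\,(1+o(1)).
\]
So the desired angle is attained once $P_*$ is small. It remains to prove that the pieces of $\mathcal K$ fit.

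\emph{Positivity of $w$.} Consider $-L$ on $M$, with Dirichlet conditions on $B\cup C$ and Neumann conditions elsewhere. The function $w$ is positive at the point $E\cap\gamma_q$, so $0$ is an eigenvalue for every piece of $\mathcal K$. The eigenvalues vary continuously and the first one is simple. Hence the subset of $\mathcal K$ on which $0$ is the first eigenvalue is both open and closed. It is not empty, by Lemma~\ref{thin}, if $P_*$ is small enough for the given $\kappa$. Therefore $w>0$ on $M\setminus(B\cup C)$ throughout $\mathcal K$.

It follows that $|\psi|\le\frac\pi2$ and that the latitude strictly increases along $\gamma_q\cup C\cup\gamma_p$. It also follows that the minimum of $\phi$ on $M$ is attained only on $B$. We are left with showing that $\phi<\Lambda$ in the interior of $\gamma_q$ and $\gamma_p$.

\emph{The arcs do not reach the meridian $\phi=\Lambda$.} The triangle has area $2P(1+o(1))$, so $|\gamma_p|+|\gamma_q|=2\lambda(1+o(1))$ by \eqref{length}. Each arc has length at least $\lambda(1-o(1))$, since it crosses from one meridian to the other, up to an error $b=o(\lambda)$. Thus both have length $\lambda(1+o(1))$.

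Suppose that $\phi$ has an interior maximum on $\gamma_q$ with value at least $\Lambda$. At that point $\psi=0$. By \eqref{azimuth}, $\psi'\ge-2$. So $\psi\le\frac1{10}$ on the preceding subarc of length $\ell=\min\{\lambda/2,\frac1{20}\}$. This subarc advances at most $\ell/10$ to the east, whence
\[
|\gamma_q|\ge\lambda(1-o(1))+\tfrac9{10}\ell .
\]
Since $\lambda\le3+o(1)$, this is a contradiction. For $\gamma_p$ we argue in the same way with the following subarc, on which $\psi\ge-\frac1{10}$. So $M$ fits.
\end{proof}

\section{Surfaces with widely spaced rungs}\label{long}

We now take $\sigma>2\pi$. Each full turn of $B$ bounds a \emph{cell} of $\mathcal P$, namely a hemisphere slit along a neck. Let $t_S$ be the radial solution about the foot of the neck with $t_S'/\nu=2H\cot(r/2)$. It describes an $H$-sphere. Both $t$ and $t_S$ lie between $0$ and $b$ on the slit, so
\begin{equation}\label{sphere}
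|t-t_S|\le b\quad\text{on each cell.}
\end{equation}
Hence, as $b,\kappa\to0$, the cells converge to quarters of spheres of radius $2$ in $\R^3$, lined up along the meridian.

\subsection{Unduloids and necks}
For $0<e<1$, let $\mathcal U_e\subset\R^3$ be the unduloid with $H=\frac12$, neck radius $1-e$ and bulge radius $1+e$. Its half-period
\[
\tau(e)=2\int_0^{\pi/2}\sqrt{1-e^2\sin^2s}\df s
\]
decreases from $\pi$ to $2$. The flux through a cross-section of its upper half is a force of size $\frac\pi2(1-e^2)$ along the axis, with no torque about points of the axis.

The metric $h$ of this upper half is that of the universal cover $X_e$ of the unit sphere minus two points at distance $\pi(1-e)$ \cite{GKS}. The great circle through the two points cuts $X_e$ into hemispheres, each of which is a half-period.

\begin{lemma}\label{unduloid}
For $H=\frac12$, the height of $\mathcal U_e$ is the only solution of \eqref{eq} on $X_e$ that satisfies \eqref{bounds}.
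\end{lemma}

\begin{proof}
The difference between another such solution and the periodic one is bounded, and it tends uniformly to zero at the punctures. Suppose it is not zero. Translating by deck transformations and passing to a limit, we may assume that its absolute value attains a positive maximum. The difference is then constant by the strong maximum principle, a contradiction.
\end{proof}

\begin{lemma}\label{neck}
Let $b,\kappa\to0$. Suppose that the reflected pieces converge near a neck, as in Lemma~\ref{collar}, to two strictly convex surfaces touching from opposite sides of a plane orthogonal to the meridian. Then, eventually, the part of $M$ in a fixed neighbourhood of the neck projects injectively. It has $\phi>0$ off $B$ and, for the neck $E$, it has $\theta>0$ off $E$.
\end{lemma}

\begin{proof}
Take auxiliary geographic coordinates on $\Sp^2(\kappa)$ with the same zero meridian and with the neck on their equator. Reflect $M$ in $B$ and in the slice, and also in $E$ if that is the neck. Cut the result along the vertical cylinders over two parallels at a small fixed distance on either side of the neck.

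We obtain an $H$-annulus which, together with two discs in those cylinders, bounds an immersed solid. By smooth convergence away from the neck, these discs are strictly convex. They are also symmetric about the zero meridian.

Alexandrov's reflection method applies to boundaries of immersed solids \cite{A}. We use the vertical planes over the meridians $\phi=s$, with $s$ decreasing to $0$. These reflections preserve the two cylinders. By the shape of the discs, no first contact occurs on their boundaries while $s>0$. Any other first contact would make $\phi=s$ a plane of symmetry of the annulus, which the discs rule out.

So the process reaches $s=0$, where the reflection is the symmetry across $B$. Consequently every point of the eastern half of the solid is joined, inside the solid, to the wall under $B$ by a westward arc of parallel. Since $B$ projects injectively, the assertions follow.
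\end{proof}

\subsection{Genus at least four}

\begin{proposition}\label{wide}
If $\kappa$ is small enough, then for every integer $k\ge3$ with $\pi/k\ge2.9\sqrt\kappa$ some piece fits with angle $\pi/k$.
\end{proposition}

\begin{proof}
Consider any sequence of such pairs $(\kappa,k)$ with $\kappa\to0$. It suffices to find the pieces along a subsequence. Put $\lambda=\pi/(k\sqrt\kappa)\ge2.9$. We may assume one of the following cases, and we choose integers $i,J\ge1$ accordingly.
\begin{enumerate}
\item[(a)] $\lambda$ is bounded, so $k\to\infty$. Take $J=1$ and $i=\lceil\arccos(2.5/\lambda)/(4\sqrt\kappa)\rceil$.
\item[(b)] $\lambda\to\infty$. Take $J=\lceil\lambda/2.5\rceil$ and $i=1$.
\end{enumerate}
In both cases $\varepsilon=i\sqrt\kappa/k\to0$. Define $e_\pm$ by $\tau(e_-)=2.6$ and $\tau(e_+)=2.4$, and consider the polygons with
\[
j=J-1,\qquad \sigma=2\pi i+\pi(1+e),\qquad (e,b)\in[e_-,e_+]\times[\varepsilon^2,\sqrt\varepsilon].
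\]
All errors below are uniform on this rectangle.

\emph{Shape of the piece.} The polygon consists of $i$ cells, forming the \emph{rung}, and a remaining part, the \emph{tube}. As $b\to0$, the tube becomes a union of $J$ consecutive hemispheres of $X_e$, and its unfolding converges to $X_e$ wherever it is recentred. By \eqref{sphere} and Lemmas~\ref{collar} and~\ref{unduloid}, the following holds smoothly away from the necks. The rung is uniformly close to a chain of $i$ spheres of radius $2$. Each of the $J$ parts of the tube is uniformly close to a half-period of $\mathcal U_e$. The first part begins at a bulge, which lies over the meridian and touches the last sphere.

The flux through every cross-section of the tube is given by $\mathbf F$. Comparing it with the flux of $\mathcal U_e$ in each part, we get $|\mathbf F|=\frac\pi2(1-e^2)+o(1)$. We also see that the axis of each approximating unduloid is $o(1)$-close, in position and direction, to the single great circle $\mathcal A$ with pole $\mathbf F$. Since $\mathbf F\perp n$, this circle is orthogonal to the one under $C$.

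\emph{Closing the periods.} Let $V$ be the point where $\mathcal A$ crosses the meridian, $\theta_V$ its latitude, and $T$ the unit vector pointing north at $V$. We have $\theta_V=\sqrt\kappa\,(4i+1+e+o(i))$. So in both cases
\[
\lambda\cos\theta_V=2.5J\,(1+o(1)),\qquad \sin\tfrac\pi k\,\sin\theta_V\asymp\varepsilon .
\]
Write the direction of $\mathcal A$ at $V$ as $\cos\alpha\,e_2+\sin\alpha\,T$. Then $\mathbf F=|\mathbf F|(\cos\alpha\,T-\sin\alpha\,e_2)$, and \eqref{balance} gives $\sin\alpha\asymp b$. The angular distance along $\mathcal A$ from $V$ to $C$ is
\[
\mu=\sqrt\kappa\,J\,(\tau(e)+o(1))=\frac\pi k\cos\theta_V\Bigl(\frac{\tau(e)}{2.5}+o(1)\Bigr),
\]
which stays away from $\frac\pi2$ because $k\ge3$. Moreover,
\[
n=-\sin\mu\,V+\cos\mu\,(\cos\alpha\,e_2+\sin\alpha\,T).
\]
Thus $n=n_{\pi/k}$ if and only if the two continuous functions
\[
G_1=\sin\mu-\sin\tfrac\pi k\cos\theta_V,\qquad
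G_2=\cos\mu\sin\alpha-\sin\tfrac\pi k\sin\theta_V
\]
vanish. Either $k\to\infty$ or $\theta_V\to0$, so $G_1>0$ for $e=e_-$ and $G_1<0$ for $e=e_+$. Also $G_2<0$ for $b=\varepsilon^2$ and $G_2>0$ for $b=\sqrt\varepsilon$. The Poincar\'e--Miranda theorem gives a closed piece with angle $\pi/k$.

\emph{The piece fits.} Between $V$ and $C$, the circle $\mathcal A$ has latitude at least $\theta_V$ and makes an angle $o(1)$ with the parallels. Away from the junction with the rung, the two boundary arcs of the tube are graphs of bounded slope on opposite sides of $\mathcal A$. So $\phi$ is strictly monotone on each of them.

At the latitudes of the rung, the two meridians are at distance at least $2.5-o(1)$, while the spheres have radius $2$. Hence the rung does not reach $\phi=\pi/k$. The limiting spheres and unduloid meet only at the necks, so any remaining self-intersection of the projected boundary, or contact with $\phi=0$ or $\theta=0$, would occur near a neck. Spheres and bulges of unduloids are strictly convex, so Lemma~\ref{neck} excludes this.
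\end{proof}

\subsection{Genus two and three}

\begin{proposition}\label{low}
If $\kappa$ is small enough, then $\Sp^2(\kappa)\times\R$ contains compact connected embedded $H$-surfaces of genus $2$ and $3$.
\end{proposition}

\begin{proof}
Let $k\in\{3,4\}$. Take $j=0$, $P=\pi/k$ and $\sigma\in2\pi i+(\frac\pi2,\pi)$ with $i\ge1$. The free parameter is $c\in(\frac\pi2,\pi)$, and $b\to0$ as $c\to\pi$.

This time we leave $p$ unmarked. Glue $4k$ copies of $\mathcal P$ following the tiling of the sphere by triangles with angles $\frac\pi k,\frac\pi2,\frac\pi2$. The copies of $p$ are smooth points, so Proposition~\ref{exist} applies with $S$ the set of copies of $q$. The piece now has no arc $\gamma_p$, and $B$ meets $C$ at the angle $\pi/k$. It is closed if
\[
\ell:=\sqrt\kappa\int_B\nu\df s=\frac\pi2,
\]
for then $p$ lies over the pole. If it fits, it generates a surface with $k$ holes, hence of genus $k-1$.

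Let $c\to\pi$ and $\kappa\to0$. The comparison \eqref{sphere} also applies, with an error $O(\pi-c)$, to the last part of $\mathcal P$, which tends to a lune. So closed pieces converge to a chain of spheres of radius $2$, the last of which is centred over the pole. The other spheres lie in $|\phi|\le\frac\pi6+o(1)<\frac\pi k$. By Lemmas~\ref{collar} and~\ref{neck}, there are $c_0<\pi$ and $\kappa_1>0$ such that every closed piece with $c\ge c_0$ and $\kappa\le\kappa_1$ fits.

Let $b_0$ be the value of $b$ at $c=c_0$, and put $e=1-2b_0/\pi$. Fix $\xi$ with $4<\xi<2\tau(e)$, and take $i=\lceil\pi/(2\xi\sqrt\kappa)\rceil$.

For fixed $\kappa$, as $c\to\pi$, the number $\ell$ tends to $\sqrt\kappa\,(2i+1)$ times the horizontal radius of the $H$-sphere. This limit is $2\pi/\xi+o(1)<\frac\pi2$ as $\kappa\to0$.

For $c=c_0$, the unfolded polygon, recentred at cells far from $p$, converges to $X_e$ as $\kappa\to0$. By Lemma~\ref{unduloid}, each such cell contributes $2\tau(e)+o(1)$ to $\int_B\nu\df s$. Hence $\ell\to\pi\tau(e)/\xi>\frac\pi2$.

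So for small $\kappa$ some $c\in(c_0,\pi)$ gives $\ell=\frac\pi2$.
\end{proof}

\section{Compact embedded surfaces with prescribed topology}\label{final}

We now return to the unit sphere $\Sp^2$ and drop the normalization of $H$.

\begin{theorem}\label{main}
There are constants $g_0$ and $H_0$ with the following property. Let $H>0$ and let $g\ge0$ be an integer. If $g\ge g_0$ or $H\ge H_0$, then $\Sp^2\times\R$ contains a compact connected embedded surface of genus $g$ and constant mean curvature $H$.
\end{theorem}

\begin{proof}
The rotational examples \cite{P} cover $g\le1$, and \cite[Theorem 1.2]{MT1} covers $H<\frac12$. Otherwise put $\kappa=1/(4H^2+1)\le\frac12$ and rescale as in Section~\ref{prelim}.

Choose $\kappa_0>0$ such that Propositions~\ref{close}, \ref{wide} and~\ref{low} hold for $\kappa\le\kappa_0$. For these $\kappa$, the first two give every genus $k+1\ge4$ and the third gives genus $2$ and $3$. This defines $H_0$. For $\kappa\in[\kappa_0,\frac12]$, Proposition~\ref{bounded} gives every genus $k+1$ with $k\ge\max\{3,\pi/\Lambda_0\}$. This defines $g_0$.
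\end{proof}

A compact $H$-surface of $\Sp^2\times\R$ with $H>0$ is oriented by its mean curvature vector. So for $H\ge H_0$, a compact connected surface can be embedded in $\Sp^2\times\R$ with constant mean curvature $H$ if and only if it is orientable. Non-orientable surfaces appear in the antipodal quotient.

\begin{corollary}
Let $g\ge3$ be odd and $H>0$, with $g\ge g_0$ or $H\ge H_0$. Then $\R\mathrm P^2\times\R$ contains a compact embedded non-orientable $H$-surface with Euler characteristic $1-g$.
\end{corollary}

\begin{proof}
For $H<\frac12$ this is \cite[Theorem 1.2(b)]{MT1}. In the other cases the integer $k$ of our construction is even, so the surface is invariant under the antipodal map of $\Sp^2$. This map acts freely, reverses the ambient orientation and preserves the mean curvature vector. It therefore reverses the orientation of the surface, and the quotient is as claimed.
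\end{proof}

\end{document}
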